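\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\Pb}{\mathsf{P}}
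\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Kt}{\mathcal{K}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\pp}{{\bm{p}}}
\newcommand{\qq}{{\bm{q}}}
\newcommand{\rr}{{\bm{r}}}
\newcommand{\mm}{{\bm{m}}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}
\title[Embeddings between mixed-norm Lebesgue spaces]{Linear, coarse and uniform embeddings between mixed-norm Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For arbitrary finite lists of exponents in $[1,\infty)$, we determine when $L_{p_1}(L_{p_2}(\cdots L_{p_n}))$ embeds isomorphically, coarsely or uniformly into $L_{q_1}(L_{q_2}(\cdots L_{q_m}))$. An isomorphic embedding exists only if an isometric one does, and a coarse or uniform embedding exists only if some snowflake of the first space embeds isometrically into the second.
\end{abstract}
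\maketitle

\section{Introduction}\label{sec:intro}\noindent
Deciding which members of a family of Banach spaces embed into which others is a problem as old as the theory. For Lebesgue spaces with $1\le p,q<\infty$ the linear answer is classical: $L_p$ is isomorphic to a subspace of $L_q$ if and only if $p=q$, $p=2$ or $q<p<2$ (see \cite{AK}). The nonlinear answer took much longer. Consider a map $f$ between normed spaces such that
\begin{equation}\label{eq:moduli}
\rho(\norm{x-y})\le\norm{f(x)-f(y)}\le\omega(\norm{x-y})
\end{equation}
for all $x$ and $y$, where $\rho,\omega\colon[0,\infty)\to[0,\infty)$ are non-decreasing. It is a \emph{coarse embedding} if $\rho$ is unbounded, and a \emph{uniform embedding} if $\omega(0+)=0$ and $\rho(t)>0$ for $t>0$. If $\rho(t)=\omega(t)=t^\theta$ with $0<\theta\le1$, then $f$ is an isometric embedding of the \emph{$\theta$-snowflake} of its domain. After the case of a Hilbert target had been settled in \cite{AMM,JR,Ran}, Mendel and Naor completed the picture by means of metric cotype.

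\begin{theoremintro}[\cite{MN08}]\label{thm:MN}
Let $1\le p,q<\infty$. Then $L_p$ embeds coarsely, or uniformly, into $L_q$ if and only if $p\le\max\{q,2\}$.
\end{theoremintro}

For mixed norms, Raynaud \cite{Ray} found the spaces $\ell_q(\ell_p)$ that embed linearly into $L_s(L_r)$ when $s\le r$, and the spaces $\ell_p$ that do so when $r\le s$. Ansorena and Bello recently solved the isomorphism problem.

\begin{theoremintro}[\cite{AB}]\label{thm:AB}
For exponents in $[1,\infty]$, an isomorphism between $L_q(L_p)$ and $L_s(L_r)$ exists exactly when $(p,q)=(r,s)$, or $1<q=s<\infty$ and $\{p,r\}=\{2,q\}$.
\end{theoremintro}

In this article we solve the linear, the coarse and the uniform embedding problems for the mixed-norm spaces of Benedek and Panzone \cite{BP}, with any number of exponents on either side. A \emph{list} is a finite sequence $\pp=(p_1,\dots,p_n)$ in $[1,\infty)$. We write the outer exponent first, so that
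\[
L_\pp=L_{p_1}(L_{p_2}(\cdots L_{p_n})),\qquad \ell_\pp=\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_n})).
\]

\begin{definition}\label{def:order}
Given a list $\qq=(q_1,\dots,q_m)$, set $J_j=[q_j,q_{j+1}]$ if $j<m$ and $q_j<q_{j+1}$, and $J_j=\{q_j\}$ otherwise. We put $\pp\preceq\qq$ if $\pp$ can be cut into $m$ consecutive, possibly empty, non-decreasing blocks in such a way that the entries of the $j$th block belong to $J_j$.
\end{definition}

In words, $\pp$ is a sublist of $\qq$ once we allow repetitions and fill in the ascents of $\qq$. We denote by $(\qq,2)$ the list $\qq$ followed by $2$.

\begin{theoremintro}\label{thm:linear}
Given lists $\pp$ and $\qq$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $L_\pp$ is linearly isometric to a subspace of $L_\qq$.
\item $L_\pp$ is isomorphic to a subspace of $L_\qq$.
\item $\ell_\pp$ is crudely finitely representable in $L_\qq$.
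\item $\pp\preceq(\qq,2)$.
\end{enumerate}
\end{theoremintro}

The nonlinear answer involves one more operation on lists.

\begin{definition}\label{def:head}
Given $\pp=(p_1,\dots,p_n)$, set $p_{n+1}=2$. Let $k$ be the largest index such that $p_k>p_{k+1}$, with $k=0$ if there is none. We call $(p_1,\dots,p_k)$ the \emph{head} of $\pp$, and $a=p_{k+1}\in[1,2]$ its \emph{base}. For $0<\theta\le1$ we set
\[
\pp[\theta]=\Big(\frac{p_1}{\theta},\dots,\frac{p_k}{\theta},\min\Big\{2,\frac a\theta\Big\}\Big).
\]
\end{definition}

Our main result is the following.

\begin{theoremintro}\label{thm:main}
Given lists $\pp$ and $\qq$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $L_\pp$ embeds coarsely into $L_\qq$.
\item $L_\pp$ embeds uniformly into $L_\qq$.
\item Some snowflake of $L_\pp$ embeds isometrically into $L_\qq$.
\item $\pp[\theta]\preceq(\qq,2)$ for some $\theta\in(0,1]$.
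\end{enumerate}
\end{theoremintro}

Theorem~\ref{thm:MN} is the case $n=m=1$, where cotype is the only obstruction. In general, all the exponents of the head must be multiplied by the \emph{same} factor, and this yields new invariants. For instance, if $2<p<q$ and $r,s>2$, then $L_q(L_p)$ embeds coarsely into $L_s(L_r)$ if and only if $q/p=s/r$ and $q\le s$. Thus, for fixed $q$, the spaces $L_q(L_p)$ with $2<p<q$ have the same type and cotype, but none of them embeds coarsely into another. We will also see that, for finite exponents outside the triangle $q\le p\le2$, Theorem~\ref{thm:AB} remains true if isomorphism is weakened to mutual coarse embeddability.

We will derive Theorem~\ref{thm:main} from Theorem~\ref{thm:linear} and a linearization principle in which the target is any Banach lattice.

\begin{theoremintro}\label{thm:lattice}
Let $\XX$ be a Banach space in which $\ell_\pp$ is finitely representable. Suppose that $\XX$ embeds coarsely or uniformly into a Banach lattice $\BB$. Then for every $1\le q<\infty$ there is $\theta\in(0,1]$ such that $L_{\pp[\theta]}$ is finitely representable in $L_q(\BB)$.
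\end{theoremintro}

Let us place these results among earlier ones. Besides \cite{Ray}, the closest linear work concerns vector-valued sequence spaces inside a single Lebesgue space, and is due to Kalton \cite{Kal}, Raynaud and Sch\"utt \cite{RS}, and Kwapie\'n and Sch\"utt \cite{KS}. Naor and Schechtman \cite{NSPyth} turned the inequality of \cite{KS} into a bi-Lipschitz invariant, and the metric $X_p$ inequalities of \cite{NSXp,Naor} give the largest snowflake exponent of $L_p$ in $L_q$ for $2<p<q$. These nonlinear results assume power-type control of $\rho$ and $\omega$. Without such control, the obstructions between mixed-norm Lebesgue spaces that we know from the literature are cotype and embeddability into Hilbert space. We have not seen the text of the recent preprint \cite{RKS}, nor the work on coarse and uniform embeddings into $L_p$ announced by Eskenazis and Naor, and we claim no priority for the special case in which the target is a single space $L_r$.

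Section~\ref{sec:prelim} constructs the embeddings, together with random isometries that make vectors of equal norm indistinguishable. In Section~\ref{sec:linear} we prove Theorem~\ref{thm:linear} by removing the exponents of the target one at a time. Section~\ref{sec:linearization} is the core of the paper. There we show that a descent in $\pp$ forces a sufficiently symmetric embedding to be additive, and we extract the parameter $\theta$. Theorems~\ref{thm:main} and \ref{thm:lattice} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:applications} is devoted to applications.

\section{Basics on \texorpdfstring{$L_\pp$}{Lp}-spaces}\label{sec:prelim}\noindent
All spaces are real, and $\NN_M=\{1,\dots,M\}$. We write $\XX\sqsubseteq_1\YY$ if $\XX$ is linearly isometric to a subspace of $\YY$. Recall that $\XX$ is \emph{crudely finitely representable} in $\YY$ if for some $C$ all its finite-dimensional subspaces $C$-embed into $\YY$. If every $C>1$ works, $\XX$ is \emph{finitely representable} in $\YY$; equivalently, it embeds isometrically into an ultrapower of $\YY$. The spaces $L_\pp$ and $\ell_\pp$ are finitely representable in each other. We denote expectation by $\mathsf{E}$, and the total variation distance between the laws of two random elements by $\tv$.

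\subsection{Construction of the embeddings}
Both constructions are standard. The first uses stable laws (cf.\ \cite{BDCK,Ray}). The second iterates an observation of Mendel and Naor \cite{MN04}.

\begin{proposition}\label{prop:suff}
If $\pp\preceq(\qq,2)$, then $L_\pp\sqsubseteq_1L_\qq$.
\end{proposition}

\begin{proof}
Let $q<r<s$ and let $\XX$ be a Banach space. Let $(\tau_j)$ be the arrival times of a Poisson process of intensity one, and let $(U_j)$ be independent uniform variables on $[0,1]$, independent of the process. Given $f\in L_r(\XX)$, the finite values among $\tau_j\norm{f(U_j)}^{-r}$ form a Poisson process of intensity $\norm{f}^r$. Hence $\sum_j\tau_j^{-s/r}\norm{f(U_j)}^s$ is distributed as $\norm{f}^s\sum_j\tau_j^{-s/r}$. The last series is a positive $r/s$-stable variable, so its moment of order $q/s$ is finite. Therefore a multiple of $f\mapsto(\tau_j^{-1/r}f(U_j))_j$ is an isometry from $L_r(\XX)$ into $L_q(\ell_s(\XX))$. Since $L_t(L_t(\XX))$ and $\ell_t(L_t(\XX))$ are isometric to $L_t(\XX)$, we infer that
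\[
L_q(L_r(L_s(\XX)))\sqsubseteq_1L_q(L_s(\XX))\quad\text{if } q\le r\le s \text{ or } q=r.
\]
Insert the $j$th block of $\pp$ after the $j$th entry of $(\qq,2)$, for every $j$. The resulting list $\rr$ has $\pp$ as a sublist, and the above embedding allows us to remove the inserted entries one by one. So $L_\pp\sqsubseteq_1L_\rr\sqsubseteq_1L_{(\qq,2)}$. Finally, $L_{(\qq,2)}\sqsubseteq_1L_\qq$ because $L_2\sqsubseteq_1L_{q_m}$.
\end{proof}

Since $\pp\preceq(\pp[1],2)$ and $\pp[1]\preceq(\pp,2)$, we get
\begin{equation}\label{eq:normal}
L_\pp\sqsubseteq_1L_{\pp[1]}\sqsubseteq_1L_\pp.
\end{equation}

\begin{proposition}\label{prop:snow}
For $0<\theta\le1$, the $\theta$-snowflake of $L_\pp$ embeds isometrically into $L_{\pp[\theta]}$.
\end{proposition}

\begin{proof}
If $h\colon\XX\to\YY$ is an isometric embedding of the $\theta$-snowflake and $h(0)=0$, then so is the map $f\mapsto h\circ f$ from $L_p(\XX)$ to $L_{p/\theta}(\YY)$. By \eqref{eq:normal}, it thus suffices to consider $\pp=(a)$ with $a\le2$. By Schoenberg's theorem (see \cite[Chapter 8]{BL}), the $\theta$-snowflake of $L_a$ embeds isometrically into $L_2$ if $\theta\le a/2$. In particular, every snowflake of $\RR$ does. If $\theta>a/2$, we use $L_2\sqsubseteq_1L_{a/\theta}$ and the first observation to embed the $\theta$-snowflake of $L_a$ into $L_{a/\theta}(L_{a/\theta})$.
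\end{proof}

\subsection{Tensor products and random isometries}
Let $V_n=c_{00}(\NN^n)$, and let $V_\pp$ be this space endowed with the norm $\norm{\cdot}_\pp$ of $\ell_\pp$. We regard $\RR^Q$, for $Q\subseteq\NN^n$ finite, as a subspace of $V_n$, and we let $e$ be the indicator function of $\{(1,\dots,1)\}$. A \emph{block map} is a linear map that sends the coordinate vectors to disjointly supported vectors.

A bijection between subsets of $\NN^n$ is a \emph{tree bijection} if, for each $l$, two points share their first $l$ coordinates if and only if their images do. We write $x\sim y$ if a tree bijection between the supports carries $\abs x$ to $\abs y$. This implies $\norm{x}_\pp=\norm{y}_\pp$. A seminorm on $V_n$ is \emph{symmetric} if it is constant on the classes of $\sim$.

Let $\Gamma_M$ be the finite group generated by the tree bijections of the cube $\NN_M^n$ and the changes of sign on that cube. It acts on $V_\pp$ by isometric block maps, once we extend each bijection to $\NN^n$ by leaving unchanged the first coordinate that exceeds $M$ and all later ones. Any tree bijection between subsets of the cube extends to the cube. So two vectors supported on $\NN_M^n$ are equivalent if and only if they lie in the same $\Gamma_M$-orbit.

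Fix a bijection $\langle\cdot,\cdot\rangle\colon\NN^2\to\NN$, and define $x\otimes y\in V_n$ by
\[
(x\otimes y)(\langle i_1,j_1\rangle,\dots,\langle i_n,j_n\rangle)=x(i_1,\dots,i_n)\,y(j_1,\dots,j_n).
\]
We have $\norm{x\otimes y}_\pp=\norm{x}_\pp\norm{y}_\pp$. This product respects $\sim$, and modulo $\sim$ it is commutative and associative, with unit $e$. The next proof is inspired by the use of catalysts in majorization theory (see \cite{AN08}).

\begin{lemma}\label{lem:random}
There is a net $(T_\lambda)$ of random isometric block maps of $V_\pp$ into itself, each taking finitely many values, such that
\[
\lim_\lambda\tv(T_\lambda x,T_\lambda y)=0\quad\text{whenever }\norm{x}_\pp=\norm{y}_\pp.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ have norm one, and let $K\in\NN$. For $\mm\in\NN^d$ put $w(\mm)=x_1^{\otimes m_1}\otimes\dots\otimes x_d^{\otimes m_d}$. Choose $M$ so that $\NN_M^n$ supports all the vectors $x_j\otimes w(\mm)$ with $\mm\in\NN_K^d$. Set
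\[
Tx=\gamma(x\otimes w(\mm)),
\]
where $\mm\in\NN_K^d$ and $\gamma\in\Gamma_M$ are uniform and independent. Conditionally on $\mm$, the vector $Tx_j$ is uniformly distributed over the vectors supported on $\NN_M^n$ that are equivalent to $w(\mm^j)$, where $\mm^j$ is obtained by adding one to $m_j$. Since $\tv(\mm^j,\mm)=1/K$, we have $\tv(Tx_i,Tx_j)\le2/K$ for all $i$ and $j$. We index the net by the pairs $(\{x_1,\dots,x_d\},K)$.
\end{proof}

\subsection{Classes of seminorms}
Sets of seminorms carry the topology of pointwise convergence. The \emph{$q$-sum} of seminorms $F_1,\dots,F_d$ is $(\sum_lF_l^q)^{1/q}$. A \emph{class} $\Ct$ assigns to each finite set $Q$ a closed set $\Ct(Q)$ of seminorms on $\RR^Q$, and is stable under nonnegative multiples and under composition with block maps. It is a \emph{$q$-class} if it is also stable under $q$-sums.

We write $\pp\in\Ct$ if the restriction of $\norm{\cdot}_\pp$ to $\RR^Q$ belongs to $\Ct(Q)$ for every finite $Q\subseteq\NN^n$. To check this, it suffices to find, for each finite set $A$ of norm-one vectors of $\RR^Q$, members of $\Ct(Q)$ that are arbitrarily close to $1$ on $A$.

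\begin{lemma}\label{lem:crude}
Let $\Ct$ be a $q$-class and $C\ge1$. If for every finite $Q\subseteq\NN^n$ there is $F\in\Ct(Q)$ with $\norm{\cdot}_\pp\le F\le C\norm{\cdot}_\pp$, then $\pp\in\Ct$.
\end{lemma}

\begin{proof}
Fix $Q$. For each $\lambda$, take such an $F$ on a finite set that supports $T_\lambda(\RR^Q)$ for all values of $T_\lambda$, and put $F_\lambda(x)^q=\Ex F(T_\lambda x)^q$. Then $F_\lambda\in\Ct(Q)$ satisfies the same bounds, and
\[
\abs{F_\lambda(x)^q-F_\lambda(y)^q}\le C^q\,\tv(T_\lambda x,T_\lambda y)
\]
if $x$ and $y$ have norm one. So any cluster point of $(F_\lambda)$ is a positive multiple of $\norm{\cdot}_\pp$.
\end{proof}

A seminorm on a vector space $V$ is \emph{$\YY$-admissible} if it is a limit of seminorms $\norm{S(\cdot)}$ with $S\colon V\to\YY$ linear. Equivalently, the Banach space that it generates is finitely representable in $\YY$. Admissibility is preserved by limits and by composition with linear maps. If $\YY\oplus_q\YY\sqsubseteq_1\YY$, it is also preserved by $q$-sums.

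Given a Banach lattice $\FF$, let $\St_\FF(Q)$ be the closure of the set of seminorms
\[
u\mapsto\Big\lVert\Big(\sum_{c\in Q}\abs{u(c)f_c}^2\Big)^{1/2}\Big\rVert,\qquad (f_c)_{c\in Q}\in\FF^Q.
\]
This defines a class. If $\FF$ has finite cotype, the inequalities of Khintchine--Maurey and Kahane \cite[1.d.6, 1.e.13 and Section 1.f]{LT} give
\begin{equation}\label{eq:KM}
\Big\lVert\Big(\sum_c\abs{f_c}^2\Big)^{1/2}\Big\rVert\approx\Big(\Ex\Big\lVert\sum_c\varepsilon_cf_c\Big\rVert^q\Big)^{1/q},
\end{equation}
where the $\varepsilon_c$ are independent signs and the constants depend only on $\FF$ and $q$.

\begin{lemma}\label{lem:square}
Let $\FF=L_q(\BB)$, where $1\le q<\infty$ and $\BB$ is a Banach lattice of finite cotype. The following are equivalent: $\ell_\pp$ is crudely finitely representable in $\FF$; $\pp\in\St_\FF$; and $\ell_\pp$ is finitely representable in $\FF$.
\end{lemma}

\begin{proof}
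Since $\St_\FF$ is a $q$-class, the first assertion implies the second by \eqref{eq:KM} and Lemma~\ref{lem:crude}. By \eqref{eq:KM} again, the second implies that $\ell_\pp$ is crudely finitely representable in $L_q(\FF)$, which is isometric to $\FF$. Lemma~\ref{lem:crude}, applied to the $\FF$-admissible seminorms, then gives the third.
\end{proof}

\section{Linear embeddings between \texorpdfstring{$L_\pp$}{Lp}-spaces}\label{sec:linear}\noindent
Let $\Lt_\emptyset(Q)$ consist of the seminorms $u\mapsto t\abs{u(c)}$ with $t\ge0$ and $c\in Q$. Recursively, let $\Lt_{(q,\rr)}(Q)$ be the closure of the set of $q$-sums of members of $\Lt_\rr(Q)$. These are classes of \emph{lattice seminorms}, that is, $F(u)\le F(v)$ whenever $\abs u\le\abs v$. Note that $\Lt_{(q,q,\rr)}=\Lt_{(q,\rr)}$. Approximating by step functions we obtain
\begin{equation}\label{eq:SL}
\St_{L_\qq}(Q)\subseteq\Lt_{(\qq,2)}(Q).
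\end{equation}

The two lemmas below share their setting. We assume that $\pp\in\Lt_{(q,\rr)}$ and put $p=p_1$. We fix a finite set $Q\subseteq\NN^n$, a finite set $A$ of norm-one vectors of $\RR^Q$ that contains the coordinate vectors, and $x_0\in A$. Given a random map $T$ from Lemma~\ref{lem:random}, we choose $M$ so that $\NN_M^n$ always supports $T(\RR^Q)$, and we let $U_j$ be the shift by $jM$ in the first coordinate. The copies of $\RR^{\NN_M^n}$ under these shifts form an $\ell_p$-sum. On any finite set of coordinates there are finitely many seminorms $F_l$ of class $\Lt_\rr$ with
\begin{equation}\label{eq:fibres}
\norm{y}_\pp^q\le\sum_lF_l(y)^q\le2\norm{y}_\pp^q.
\end{equation}
We will select one of them by the following remark: if $\alpha_l,\beta_l\ge0$, $\sum\alpha_l\le C$ and $\sum\beta_l\ge1$, then $\beta_l>0$ and $\alpha_l\le C\beta_l$ for some $l$.

\begin{lemma}\label{lem:down}
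If $\pp\in\Lt_{(q,\rr)}$ and $q>p_1$, then $\pp\in\Lt_\rr$.
\end{lemma}

\begin{proof}
Given $\nu\in\NN$, choose $T$ with $\tv(Tx,Tx_0)\le\nu^{-2}$ for $x\in A$, and let $T_1,\dots,T_\nu$ be independent copies of it. Put $S_i=\nu^{-1/p}U_iT_i$ and $S=\sum_iS_i$. Then $S$ is a random isometric block map on $\RR^Q$, and $\tv(Sx,Sx_0)\le1/\nu$ for $x\in A$. By \eqref{eq:fibres},
\[
\sum_l\Ex\sum_{i=1}^\nu F_l(S_ix_0)^q\le2\nu^{1-q/p},\qquad\sum_l\Ex F_l(Sx_0)^q\ge1.
\]
So there is a multiple $F$ of some $F_l$ such that $\xi=F(Sx_0)$ and $\eta=\max_iF(S_ix_0)$ satisfy $\Ex\xi^q=1$ and $\Ex\eta^q\le2\nu^{1-q/p}$.

The variable $\xi_i=F(Sx_0-S_ix_0)$ does not depend on $T_i$, and $0\le\xi-\xi_i\le\eta$. If a linear functional $\phi\le F$ satisfies $\phi(Sx_0)=\xi$, then $\xi-\xi_i\le\phi(S_ix_0)$. Hence $\sum_i(\xi-\xi_i)\le\xi$. We apply the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, as is usual for self-bounding functions. Since $1-t^{q/2}\le q(1-t)$ on $[0,1]$,
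\[
\operatorname{Var}(\xi^{q/2})\le\Ex\sum_i(\xi^{q/2}-\xi_i^{q/2})^2\le q^2\,\Ex\xi^{q-1}\eta\le q^2(2\nu^{1-q/p})^{1/q}.
\]
Thus $\xi\to1$ in probability as $\nu\to\infty$, and the same holds for $F(Sx)$, $x\in A$. For large $\nu$, some value of $F\circ S\in\Lt_\rr(Q)$ is as close to $1$ on $A$ as we wish.
\end{proof}

The next lemma is a vector-valued relative of the results on $\ell_p(\XX)$ in \cite{Kal,RS}.

\begin{lemma}\label{lem:up}
If $\pp\in\Lt_{(q,\rr)}$ and $q<p_1$, then $\pp\in\Lt_{(s,\rr)}$ for all $1\le s\le p_1$.
\end{lemma}

\begin{proof}
Assume first that $s<p$, and fix $t$ with $\max\{q,s\}<t<p$. Given $\nu\in\NN$, choose $T$ with $\tv(Tx,Tx_0)\le1/\nu$ for $x\in A$. Let $S=U_JT$, where $J$ is uniform on $\NN_H$ and independent of $T$. Let $(S_i)$ be independent copies of $S$, and set $y_m=\max_{i\le m}\abs{S_ix_0}$. We always have $\norm{y_m}_\pp\le m$, and $\norm{y_m}_\pp=m^{1/p}$ if the $m$ shifts are distinct. So, for $H$ large, $\Ex\norm{y_m}_\pp^q\le2m^{q/p}$ for all $m\le2^\nu$. By \eqref{eq:fibres},
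\[
\sum_l\sum_{j=0}^\nu2^{-jq/t}\,\Ex F_l(y_{2^j})^q\le C:=4\sum_{j=0}^\infty2^{jq(1/p-1/t)},
\]
while $\sum_l\Ex F_l(Sx_0)^q\ge1$. Hence there is a multiple $F$ of some $F_l$ such that $\xi=F(Sx_0)$ and its independent copies $\xi_i=F(S_ix_0)$ satisfy
\[
\Ex\xi^q=1,\qquad\Ex\max_{i\le m}\xi_i^q\le Cm^{q/t},\quad m=1,2,4,\dots,2^\nu.
\]
Put $\beta_m=(2C)^{1/q}m^{1/t}$. By Markov's inequality, $\Pb(\max_{i\le m}\xi_i\le\beta_m)\ge1/2$. Restricting to the disjoint events on which exactly one $\xi_i$ exceeds $\beta_m$ gives
\[
\frac m2\,\Ex\big(\xi^q\chi_{\{\xi>\beta_m\}}\big)\le Cm^{q/t}.
\]
Consequently, for the same values of $m$,
\begin{equation}\label{eq:tails}
\Pb(\xi>\beta_m)\le\frac1m,\qquad\Ex\min\{\xi,\beta_m\}^q\ge1-2Cm^{q/t-1}.
\end{equation}

Now let $\nu\to\infty$. We have $\Pb(F(Sx)>K)\le K^{-q}+1/\nu$ for $x\in A$, and $A$ contains the coordinate vectors. So the random seminorms $F\circ S$ form a tight sequence, and a subsequence converges in law to a random member $G$ of $\Lt_\rr(Q)$. The variables $G(x)$, $x\in A$, have a common law, which satisfies \eqref{eq:tails} for all powers of two. The first estimate shows that its moment of order $s$ is finite, and the second that this moment is not zero.

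The mean of an integrable random vector in $\RR^A$ lies in the convex hull of its range. By Carath\'eodory's theorem there are, then, $G_1,\dots,G_d\in\Lt_\rr(Q)$, with $d=\abs A+1$, such that $\sum_lG_l(x)^s=1$ for all $x\in A$. This settles the case $s<p$. The $p$-sum of these seminorms lies between $d^{1/p-1/s}$ and $1$ on $A$, so the case $s=p$ follows by letting $s\to p$.
\end{proof}

\begin{proposition}\label{prop:order}
If $\pp\in\Lt_\qq$, then $\pp\preceq\qq$.
\end{proposition}

\begin{proof}
We use induction on the sum $n+m$ of the lengths, the conclusion being trivial for the empty list $\pp$. If $n\ge1$, then $m\ge1$. If $m=1$, then $p_1=q_1$, since the members of $\Lt_{(q_1)}$ are weighted $\ell_{q_1}$-seminorms. So one of the following cases occurs.

Suppose that $q_1>p_1$, or that $m\ge2$, $q_1<p_1$ and $q_2\le p_1$. Lemma~\ref{lem:down}, or Lemma~\ref{lem:up} with $s=q_2$, gives $\pp\in\Lt_{(q_2,\dots,q_m)}$. We apply the induction hypothesis and leave the first block empty.

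Suppose that $q_1=p_1$, or that $m\ge2$ and $q_1<p_1<q_2$. Set $\rr=(p_1,q_2,\dots,q_m)$. Then $\pp\in\Lt_\rr$, either trivially or by Lemma~\ref{lem:up}. Restricting to vectors with a fixed first coordinate and using the induction hypothesis, we get $(p_2,\dots,p_n)\preceq\rr$. The first interval of $\rr$ is $J_1\cap[p_1,\infty)$, and the others are those of $\qq$. We conclude by placing $p_1$ at the beginning of the first block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Clearly (a) implies (b), and (b) implies (c). If (c) holds, then $\pp\in\Lt_{(\qq,2)}$ by Lemma~\ref{lem:square} and \eqref{eq:SL}, so Proposition~\ref{prop:order} gives (d). Proposition~\ref{prop:suff} closes the circle.
\end{proof}

\section{Linearization of coarse and uniform embeddings}\label{sec:linearization}\noindent
Throughout this section, $1<q<\infty$ and $\YY$ is a nonzero Banach space such that
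\begin{enumerate}[label=(Y\arabic*)]
\item $\YY\oplus_q\YY\sqsubseteq_1\YY$,
\item $\YY$ is uniformly convex, and
\item the unit sphere of $\YY$ embeds uniformly into a Hilbert space.
\end{enumerate}
The last two properties pass to ultrapowers, hence to all spaces finitely representable in $\YY$. Admissible will mean $\YY$-admissible. Our goal is the following result.

\begin{theorem}\label{thm:UC}
Let $\pp=(p_1,\dots,p_k,a)$ with $k\ge1$, $p_k>a$ and $a\le2$. If $V_\pp$ embeds coarsely or uniformly into $\YY$, then $L_{\pp[\theta]}$ is finitely representable in $\YY$ for some $\theta\in(0,1]$.
\end{theorem}

\subsection{Radial embeddings}
Given a normed space $X$, let $\Mt(X)$ be the space of finitely supported signed measures on $X$ with total mass zero. It is spanned by the measures $b(x)=\delta_x-\delta_0$. A seminorm $N$ on $\Mt(X)$ is \emph{invariant} if it is invariant under translations. In that case translation by $x$ induces a linear isometry $\pi(x)$ of the Banach space $\WW_N$ generated by $N$, and
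\begin{equation}\label{eq:cocycle}
b(x+y)=b(x)+\pi(x)b(y),\qquad\norm{b(x)-b(y)}=\norm{b(x-y)}.
\end{equation}

Part (a) of the next lemma is the averaging argument of \cite{AMM}; see also \cite{NP,Ros}.

\begin{lemma}\label{lem:average}
Let $\WW$ be finitely representable in $\YY$. Let $f\colon X\to\WW$ satisfy \eqref{eq:moduli}, where $\rho,\omega\colon[0,\infty)\to[0,\infty)$ are arbitrary functions.
\begin{enumerate}[label=(\alph*)]
\item There is an invariant admissible seminorm $N$ on $\Mt(X)$ such that $\rho(\norm x)\le N(b(x))\le\omega(\norm x)$ for all $x\in X$.
\item If $X=V_\rr$ for some list $\rr$, we can arrange that $N(b(x))$ depends only on $\norm x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functions $N^q$, where $N$ is admissible and
\[
\rho(\norm{x-y})\le N(\delta_x-\delta_y)\le\omega(\norm{x-y}),\quad x,y\in X.
\]
They form a compact subset of $\RR^{\Mt(X)}$. It is convex by (Y1), and nonempty because of the seminorm $\mu\mapsto\lVert\int f\,d\mu\rVert$. Translations act on it as commuting continuous affine maps, so (a) follows from the Markov--Kakutani theorem.

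For (b), set $N_\lambda(\mu)^q=\Ex N((T_\lambda)_*\mu)^q$, with $T_\lambda$ as in Lemma~\ref{lem:random}. Since the values of $T_\lambda$ are linear isometries, $N_\lambda$ has the properties in (a). If $\norm x=\norm y=t$, then
\[
\abs{N_\lambda(b(x))^q-N_\lambda(b(y))^q}\le\omega(t)^q\,\tv(T_\lambda x,T_\lambda y).
\]
So any cluster point of $(N_\lambda)$ works.
\end{proof}

\begin{lemma}\label{lem:radial}
If $V_\pp$ embeds coarsely or uniformly into $\YY$, then there are an invariant admissible seminorm $N$ on $\Mt(V_\pp)$ and a function $\psi$ such that $N(b(x))=\psi(\norm{x}_\pp)$ for all $x$, and
\begin{equation}\label{eq:psi}
\psi(0+)=0,\qquad\psi(1)>0,\qquad\psi(st)\le(2+s)\psi(t),\quad s,t>0.
\end{equation}
\end{lemma}

\begin{proof}
We claim that there is a uniformly continuous map $f$ from $V_\pp$ into a space finitely representable in $\YY$ with $\inf_{\norm{x-y}=1}\norm{f(x)-f(y)}>0$. Only the coarse case needs a proof, and we use an asymptotic center.

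Take $N$ from Lemma~\ref{lem:average}(a). By \eqref{eq:cocycle}, $\alpha_xv=\pi(x)v+b(x)$ defines an isometric action of $V_\pp$ on $\WW_N$. Put
\[
r_t(v)=\sup_{\norm y\le t}\norm{v-b(y)},\qquad r(v)=\lim_{t\to0^+}r_t(v).
\]
The function $r$ is finite, convex and continuous, and $r(v)\ge\norm v$. As $\WW_N$ is reflexive, $r$ attains its minimum at some $v$. Suppose that there is $\varepsilon>0$ such that for each $t\in(0,1]$ some $x$ with $\norm x\le t$ satisfies $\norm{\alpha_xv-v}\ge\varepsilon$. If $\norm y\le t$, both $\norm{v-b(y)}$ and $\norm{\alpha_xv-b(y)}=\norm{v-b(y-x)}$ are at most $r_{2t}(v)\le r_2(v)$. Hence $\varepsilon\le2r_{2t}(v)$, and uniform convexity gives $\delta>0$, independent of $t$, with
\[
r(v)\le r_t\Big(\frac{v+\alpha_xv}2\Big)\le(1-\delta)\,r_{2t}(v).
\]
Letting $t\to0$ we get $\varepsilon/2\le r(v)\le(1-\delta)r(v)$, which is absurd. Thus $f(x)=\alpha_xv$ is uniformly continuous. Since $\norm{f(x)-b(x)}=\norm v$ and $\rho$ is unbounded, the claim follows by dilating the variable.

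Lemma~\ref{lem:average}(b), applied to $f$, yields $N$ and $\psi$ with the first two properties in \eqref{eq:psi}. A vector of norm less than $t$ is the sum of two vectors of norm $t$, since spheres are connected. So a vector of norm $st$ is the sum of at most $2+s$ vectors of norm $t$, and the third property follows from \eqref{eq:cocycle}.
\end{proof}

\subsection{Additivity}
The descent $p_k>a$ enters through the following lemma, a variant of the results on Schoenberg's problem in \cite{BDCK}.

\begin{lemma}\label{lem:Schoenberg}
Let $p>a$, and let $g$ map $V_{(p,a)}$ into a Hilbert space. Suppose that $\norm{g(z)-g(z')}=h(\norm{z-z'})$ for all $z$ and $z'$, with $h$ bounded. Then $h$ is constant on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $\kappa(\tau)=h(\tau^{1/p})^2$. Given finitely many vectors $z_l$, and scalars $c_l$ with sum zero, we have $\sum_{l,m}c_lc_m\kappa(\norm{z_l-z_m}^p)\le0$. Let $\tau_l>0$. Choose vectors $y_{l,i}$, $i\in\NN_\nu$, with $\norm{y_{l,i}}^p=\tau_l$, supported on distinct rows on which all the $z_l$ vanish. Applying the inequality to the points $z_l+y_{l,i}$ with coefficients $c_l/\nu$, and letting $\nu\to\infty$, we obtain
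\[
\sum_{l,m}c_lc_m\,\kappa(\tau_l+\tau_m+\norm{z_l-z_m}^p)\le0.
\]
With $z_1=z_2$ and coefficients $1,-1$, this says that $\kappa$ is midpoint concave on $(0,\infty)$. Being bounded, it is concave and non-decreasing there.

Now let $u$ and $v$ be distinct coordinate vectors of the same row, multiplied by $t^{1/p}$. Take the points $0$, $u+v$, $u$, $v$, the coefficients $1,1,-1,-1$, and $\tau_l=\tau/2$. We get
\[
\kappa(\tau)+\kappa(\tau+2^{p/a}t)\le2\kappa(\tau+t).
\]
Letting $t\to0$ gives $(2^{p/a}-2)\kappa'_+(\tau)\le0$. Hence the right derivative of $\kappa$ vanishes on $(0,\infty)$.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:UC}, put $n=k+1$, and take $\psi$ from Lemma~\ref{lem:radial}. Given $M\in\NN$, set $I=\NN_M^k$, $Z=V_{(p_k,a)}$ and $G=Z^I$. We endow $G$ with the norm
\[
\norm{(z_i)_{i\in I}}=\big\lVert(\norm{z_i})_{i\in I}\big\rVert_{(p_1,\dots,p_k)}.
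\]
Merging the two indices that carry the exponent $p_k$ shows that $G\sqsubseteq_1V_\pp$. Let $z^{(i)}\in G$ denote the vector whose $i$th entry is $z$ and whose other entries vanish.

\begin{proposition}\label{prop:additive}
There is an invariant admissible seminorm $N$ on $\Mt(G)$ such that, for all $x=(z_i)_{i\in I}\in G$, we have $N(b(x))=\psi(\norm x)$ and
\[
b(x)=\sum_{i\in I}b\big(z_i^{(i)}\big)\quad\text{in }\WW_N.
\]
\end{proposition}

\begin{proof}
Restrict to $\Mt(G)$ the seminorm of Lemma~\ref{lem:radial}. Average it as in the proof of Lemma~\ref{lem:average}(b), now using the random isometries $(z_i)\mapsto(T_{\lambda,i}z_i)$, where the $T_{\lambda,i}$ are independent copies of the maps that Lemma~\ref{lem:random} provides for $Z$. Let $N$ be a cluster point. It is invariant and admissible, and $N(b(x))=\psi(\norm x)$.

Fix $i\in I$ and $y\in G$ whose $i$th entry vanishes. Consider the measures
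\[
\mu_z=b(y+z^{(i)})-b(y)-b(z^{(i)}),\quad z\in Z.
\]
The random image of $\mu_z$ is determined by $T_{\lambda,i}z$ and the image of $y$, which are independent, and its seminorm is at most $2\psi(\norm y)$. Hence $N(\mu_z)=\phi(\norm z)$ for some function $\phi$. By \eqref{eq:cocycle},
\[
\mu_z=\pi(z^{(i)})b(y)-b(y)=\pi(y)b(z^{(i)})-b(z^{(i)}).
\]
The second expression gives $\phi\le2\psi$, so $\phi(0+)=0$. By induction on the number of nonzero entries of $x$, it suffices to prove that $\phi=0$. This is clear if $d:=N(b(y))$ is zero.

Otherwise, let $\Phi$ be a uniform embedding of the unit sphere of $\WW_N$ into a Hilbert space. Being uniformly continuous on a sphere, it is bounded. The norm-one vectors $v_z=\pi(z^{(i)})b(y)/d$ satisfy $\norm{v_z-v_{z'}}=\phi(\norm{z-z'})/d$. Therefore $z\mapsto\Phi(v_z)$ satisfies \eqref{eq:moduli} with functions $\rho$ and $\omega$ such that $\omega$ is bounded, $\omega(0+)=0$, and $\rho(t)>0$ whenever $\phi(t)>0$. Lemma~\ref{lem:average}(b), applied with $\YY=\ell_2$ and $q=2$, produces a map as in Lemma~\ref{lem:Schoenberg} with $\rho\le h\le\omega$. Then $h$ is constant on $(0,\infty)$ and $h(0+)=0$. So $h=0$, and $\phi=0$.
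\end{proof}

We say that a finite set $D\subseteq\NN^n$ is \emph{thin} if no two of its points share their first $k$ coordinates. Proposition~\ref{prop:additive} will handle thin sets. For the other sets we use the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg \cite[Theorem 1.5]{IHV}. It asserts that, since $\YY$ has finite cotype, there is $C_0$ such that every function $f\colon\{-1,1\}^D\to\YY$, with $D$ finite, satisfies
\begin{equation}\label{eq:Pisier}
\Ex\norm{f(\varepsilon)-\Ex f}^q\le C_0^q\,\Ex\Big\lVert\sum_{c\in D}\varepsilon'_c\big(f(\varepsilon^c)-f(\varepsilon)\big)\Big\rVert^q.
\end{equation}
Here $\varepsilon$ and $\varepsilon'$ are uniform and independent, and $\varepsilon^c$ is $\varepsilon$ with its $c$th sign reversed. The same constant works in every space finitely representable in $\YY$.

\begin{proposition}\label{prop:Lambda}
There is a symmetric admissible seminorm $\Lambda$ on $V_n$ such that $\Lambda(\chi_D)=\psi(\norm{\chi_D}_\pp)$ for every thin set $D$, and $\psi(\norm{\chi_D}_\pp)\le2C_0\Lambda(\chi_D)$ for every finite set $D$.
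\end{proposition}

\begin{proof}
Fix $M$, and work in the space $\WW_N$ of Proposition~\ref{prop:additive}. For $c=(i,j)\in I\times\NN_M=\NN_M^n$, let $x_c=z^{(i)}$, where $z$ is the $j$th coordinate vector of the first row of $Z$. Then $\norm{\sum_cu(c)x_c}=\norm{u}_\pp$. Define an admissible seminorm on $\RR^{\NN_M^n}$, invariant under changes of sign, by
\[
\Lambda_M(u)^q=\Ex\Big\lVert\sum_c\varepsilon'_c\,u(c)\,b(\varepsilon_cx_c)\Big\rVert^q.
\]

Let $D\subseteq\NN_M^n$ be thin, and let $y_\pm$ be the sum of the vectors $\varepsilon_cx_c$ over those $c\in D$ with $\varepsilon'_c=\pm1$. By additivity,
\[
\sum_{c\in D}\varepsilon'_c\,b(\varepsilon_cx_c)=b(y_+)-b(y_-).
\]
This vector has norm $\psi(\norm{y_+-y_-})=\psi(\norm{\chi_D}_\pp)$, for every choice of signs.

For arbitrary $D\subseteq\NN_M^n$, put $y(\varepsilon)=-\frac12\sum_{c\in D}\varepsilon_cx_c$ and $f(\varepsilon)=b(y(\varepsilon))$. By \eqref{eq:cocycle},
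\[
\norm{f(\varepsilon)-f(-\varepsilon)}=\psi(\norm{\chi_D}_\pp),\qquad f(\varepsilon^c)-f(\varepsilon)=\pi(y(\varepsilon))\,b(\varepsilon_cx_c).
\]
The isometry $\pi(y(\varepsilon))$ does not depend on $c$. So \eqref{eq:Pisier} gives $\psi(\norm{\chi_D}_\pp)\le2C_0\Lambda_M(\chi_D)$.

Tree bijections preserve thinness and $\norm{\cdot}_\pp$. Hence both conclusions survive if we average $\Lambda_M^q$ over $\Gamma_M$. The averaged seminorms are bounded by $\psi(1)\sum_c\abs{u(c)}$, and we let $\Lambda$ be a cluster point of them as $M\to\infty$.
\end{proof}

\subsection{Multiplicative norms}
It remains to replace $\Lambda$ by a mixed norm. As in Lemberg's proof \cite{Lem} of Krivine's theorem \cite{Kri}, we look for common eigenvectors of commuting block operators.

Let $\Kt\subseteq\RR^{V_n}$ be the set of functions $\Lambda^q$ with $\Lambda$ a symmetric admissible seminorm. It is a closed convex cone. Such a $\Lambda$ is a lattice seminorm, so
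\[
\Lambda(e)\max_c\abs{u(c)}\le\Lambda(u)\le\Lambda(e)\sum_c\abs{u(c)}.
\]
Thus $\{h\in\Kt\colon h(e)=1\}$ is a compact base of $\Kt$, and its members vanish only at zero. For nonzero $w\in V_n$, put $(R_wh)(u)=h(u\otimes w)$. These continuous linear maps preserve $\Kt$ and the pointwise order, and they commute on $\Kt$.

\begin{lemma}\label{lem:eigen}
Let $\Kt_0\ne\{0\}$ be a closed convex subcone of $\Kt$ that is invariant under $R_w$ for all $w$ in a set $\Omega\subseteq V_n\setminus\{0\}$. Then there is $h\in\Kt_0$ with $h(e)=1$ and $R_wh=h(w)h$ for all $w\in\Omega$.
\end{lemma}

\begin{proof}
By compactness of the base and Zorn's lemma, we may assume that $\Kt_0$ is minimal. Given $w\in\Omega$, the Schauder--Tychonoff theorem gives a fixed point $h_0$ of $h\mapsto R_wh/h(w)$ in the base of $\Kt_0$. The cone $\{h\in\Kt_0\colon R_wh=h_0(w)h\}$ is closed, convex, nonzero and invariant, so it is all of $\Kt_0$. Hence any member of the base works.
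\end{proof}

For an $n$-tuple $\mm$ of nonnegative integers, let $B(\mm)$ be the indicator function of $\NN_{2^{m_1}}\times\dots\times\NN_{2^{m_n}}$. Then $B(\mm)\otimes B(\mm')\sim B(\mm+\mm')$. Let $w_j$ be the vector $B(\mm)$ with $m_j=1$ and all other entries zero. The case $n=1$ of the following lemma is a theorem of Aubrun and Nechita \cite{AN11}, who also argue with tensor powers.

\begin{lemma}\label{lem:mult}
Let $\rr=(r_1,\dots,r_n)$ be a list, and let $\Lambda$ be a symmetric norm on $V_n$. Suppose that $\Lambda(u\otimes v)=\Lambda(u)\Lambda(v)$ for all $u$ and $v$, and $\Lambda(w_j)=2^{1/r_j}$ for all $j$. Then $\Lambda=\norm{\cdot}_\rr$.
\end{lemma}

\begin{proof}
The two norms agree on the vectors $B(\mm)$. By monotonicity, their ratio lies in $[2^{-n},2^n]$ on the indicator function of any box $\NN_{d_1}\times\dots\times\NN_{d_n}$.

Let $u\ne0$ have support $D$, and identify the support of $u^{\otimes\nu}$ with $D^\nu$. Permutations of the $\nu$ factors act on it by tree bijections that preserve $u^{\otimes\nu}$, and there are at most $(\nu+1)^{\abs D}$ orbits. Within an orbit, by transitivity, all initial segments of a given length have the same number of continuations by one coordinate. So a tree bijection maps each orbit onto a box. Each of the two norms of $u^{\otimes\nu}$ lies between the maximum and the sum of the norms of its restrictions to the orbits. Hence
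\[
2^{-n}(\nu+1)^{-\abs D}\le\big(\Lambda(u)/\norm{u}_\rr\big)^\nu\le2^n(\nu+1)^{\abs D}.
\]
We take $\nu$th roots and let $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UC}]
Set $\ell(\mm)=\sum_{j=1}^km_j/p_j+m_n/a$, so that $\norm{B(\mm)}_\pp=2^{\ell(\mm)}$. The support of $B(\mm)$ is thin when $m_n=0$. Let $\Kt_1$ consist of those $\Lambda^q\in\Kt$ such that
\begin{equation}\label{eq:cone}
\Lambda(B(\mm))\le2C_0\big(2+2^{\ell(\mm-\mm')}\big)\Lambda(B(\mm'))
\end{equation}
for all $\mm$ and $\mm'$ with $m_n=0$. This closed convex cone is nonzero by Proposition~\ref{prop:Lambda} and \eqref{eq:psi}, and it is invariant under $R_{w_1},\dots,R_{w_k}$. Lemma~\ref{lem:eigen} gives $h=\Lambda^q\in\Kt_1$ and real numbers $\alpha_j$ with $h(e)=1$ and $R_{w_j}h=2^{q\alpha_j}h$ for $j\le k$.

Let $d\in\mathbb{Z}^k$. Applying \eqref{eq:cone} with $\mm-\mm'=(\nu d,0)$ and letting $\nu\to\infty$, we get
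\[
\sum_{j=1}^k\alpha_jd_j\le\max\Big\{0,\sum_{j=1}^k\frac{d_j}{p_j}\Big\}.
\]
This extends to $d\in\RR^k$ by homogeneity and density. The linear form on the left must then vanish on the kernel of the one on the right. Hence there is $\theta\in[0,1]$ such that $\alpha_j=\theta/p_j$ for all $j\le k$.

We turn to the last exponent. Put $R=2^{-q\theta/a}R_{w_n}$. Applying \eqref{eq:cone} with $\mm=(\lceil mp_1/a\rceil,0,\dots,0)$ and $\mm'=(0,\dots,0,m)$ gives $(R^mh)(e)\ge c:=(8C_0)^{-q}$ for all $m\ge0$. The functions
\[
h_\nu=\frac{\sum_{m=0}^{\nu-1}R^mh}{\sum_{m=0}^{\nu-1}(R^mh)(e)}
\]
lie in the base of $\Kt$ and satisfy $Rh_\nu\ge h_\nu-h/(c\nu)$. Their cluster points show that the closed convex cone
\[
\Kt_2=\big\{g\in\Kt\colon Rg\ge g,\ R_{w_j}g=2^{q\theta/p_j}g\text{ for } j\le k\big\}
\]
is nonzero. It is invariant under every $R_w$. By Lemma~\ref{lem:eigen}, there is a symmetric, admissible and multiplicative norm $\Lambda_0$ with $\Lambda_0(e)=1$,
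\[
\Lambda_0(w_j)=2^{\theta/p_j}\quad(j\le k),\qquad\Lambda_0(w_n)\ge2^{\theta/a}.
\]
Each $w_j$ has the form $e+e'$ with $e'$ a coordinate vector, and $\Lambda_0(e+e')=\Lambda_0(e-e')$. Strict convexity and the triangle inequality give $1<\Lambda_0(w_j)\le2$. So $\theta>0$, and Lemma~\ref{lem:mult} shows that $\Lambda_0=\norm{\cdot}_\rr$, where
\[
\rr=(p_1/\theta,\dots,p_k/\theta,r),\qquad1\le r\le a/\theta.
\]
Thus $L_\rr$ is finitely representable in $\YY$. Finally, $\min\{2,a/\theta\}$ either equals $2$ or belongs to $[r,2]$. So $\pp[\theta]\preceq(\rr,2)$, and $L_{\pp[\theta]}\sqsubseteq_1L_\rr$ by Proposition~\ref{prop:suff}.
\end{proof}

\section{Coarse and uniform embeddings between \texorpdfstring{$L_\pp$}{Lp}-spaces}\label{sec:proof}\noindent
To check (Y3) we will use the theorem of Odell and Schlumprecht \cite{OS}, as extended by Chaatit \cite{Cha}: the unit sphere of a separable infinite-dimensional Banach lattice of finite cotype is uniformly homeomorphic to that of $\ell_2$. Convexification will supply (Y2).

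\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
If the head of $\pp$ is empty, then $\pp[1/2]=(2)$, and $L_2\sqsubseteq_1L_q(\BB)$. If $\BB$ has no finite cotype, then every Banach space is finitely representable in it by the Maurey--Pisier theorem. We exclude both cases.

By \eqref{eq:normal}, $X=V_{\pp[1]}$ is isometric to a subspace of an ultrapower of $\XX$. Choosing a representative of each point and applying the given map coordinatewise, we embed $X$ coarsely or uniformly into an ultrapower of $\BB$. We may assume that the range is separable; in the coarse case, we first move each point to a nearby point of a countable net. The closed sublattice $\BB_0$ generated by the range is separable, and $L_q(\BB_0)$ is finitely representable in $L_q(\BB)$. So we may assume that $\BB$ is separable and that $X$ embeds into it. Then $\BB$ is an order continuous function lattice over a probability space, and it is $s$-concave for some finite $s\ge\max\{2,q\}$ (see \cite[1.b.14 and Section 1.f]{LT}).

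For $0<\sigma<1$, let $\BB_\sigma$ be the $1/\sigma$-convexification of $\BB$, whose norm is $f\mapsto\lVert\,\abs f^{1/\sigma}\rVert^\sigma$. Then $\FF_\sigma=L_{q/\sigma}(\BB_\sigma)$ is the $1/\sigma$-convexification of $\FF=L_q(\BB)$. The lattice $\BB_\sigma$ is $1/\sigma$-convex and $s/\sigma$-concave, so it has an equivalent uniformly convex lattice norm \cite[1.f.1]{LT}. With this norm on $\BB_\sigma$, the space $\FF_\sigma$ satisfies (Y1)--(Y3) with the exponent $q/\sigma$.

Let $h\colon\RR\to\ell_2$ be an isometric embedding of the $\sigma$-snowflake with $h(0)=0$. Then $f\mapsto h\circ f$ embeds the $\sigma$-snowflake of $\BB$ isometrically into $\BB_\sigma(\ell_2)$, which is isomorphic to a subspace of $\FF_\sigma$ by \eqref{eq:KM}. Hence $X$ embeds coarsely or uniformly into $\FF_\sigma$. The lists $\pp$ and $\pp[1]$ have the same head and base. So Theorem~\ref{thm:UC} and Lemma~\ref{lem:square} give $\theta_\sigma\in(0,1]$ such that
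\[
\rr_\sigma:=\pp[\theta_\sigma]\in\St_{\FF_\sigma},
\]
where $\FF_\sigma$ carries its original norm. Since $\FF_\sigma$ has cotype $s/\sigma$, we have $p_1/\theta_\sigma\le s/\sigma$. Therefore $\theta_\sigma$ converges to some $\theta\in(0,1]$ along a sequence of values of $\sigma$ that tends to $1$.

Let $Q$ be a finite set of coordinates, $v\in\RR^Q$, and $u=\abs v^\sigma$. Given $f_c\in\FF_\sigma$, put $g_c=\abs{f_c}^{1/\sigma}\in\FF$. Then $\norm{u}_{\rr_\sigma}^{1/\sigma}=\norm{v}_{\sigma\rr_\sigma}$, and
\[
\Big\lVert\Big(\sum_{c\in Q}\abs{u(c)f_c}^2\Big)^{1/2}\Big\rVert_{\FF_\sigma}^{1/\sigma}
=\Big\lVert\Big(\sum_{c\in Q}\abs{v(c)g_c}^{2\sigma}\Big)^{1/(2\sigma)}\Big\rVert_\FF.
\]
Replacing $2\sigma$ by $2$ changes the right-hand side by a factor of at most $\abs Q^{1/(2\sigma)-1/2}$. So $\St_\FF(Q)$ contains a seminorm within this factor of $\norm{\cdot}_{\sigma\rr_\sigma}$. Passing to the limit gives $\pp[\theta]\in\St_\FF$, and we conclude by Lemma~\ref{lem:square}.
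\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:suff} and \ref{prop:snow} show that (d) implies (c), and (c) clearly implies (a) and (b). Assume (a) or (b). Since $L_{q_1}(L_\qq)$ is isometric to $L_\qq$, Theorem~\ref{thm:lattice} gives $\theta$ such that $L_{\pp[\theta]}$ is finitely representable in $L_\qq$. Then (d) holds by Theorem~\ref{thm:linear}.
\end{proof}

Since Theorem~\ref{thm:lattice} assumes only finite representability, Theorem~\ref{thm:main} is unchanged if its domain $L_\pp$ is replaced by a closed subspace in which $\ell_\pp$ is finitely representable. For $\pp=(q,p)$, this covers the sequence models $\ell_q(\ell_p)$ and $(\oplus_n\ell_p^n)_{\ell_q}$ of Besov spaces.

\section{Coarse invariants of mixed-norm spaces}\label{sec:applications}\noindent
In all the statements below, coarse embeddings can be replaced by uniform ones. We begin with Lebesgue targets. If the head of $\pp$ is empty, then $\pp\preceq(1,2)$ and $\pp[1/2]=(2)$. So $L_\pp\sqsubseteq_1L_1$, and $L_\pp$ embeds coarsely into every $L_\qq$. Otherwise $\pp[\theta]$ ends with a strict descent.

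\begin{corollary}\label{cor:Lr}
Let $\pp$ have nonempty head $(p_1,\dots,p_k)$ and base $a$, and let $1\le r<\infty$. Then $L_\pp$ embeds coarsely into $L_r$ if and only if $p_1=\dots=p_k$ and $r\ge2p_1/a$.
\end{corollary}

\begin{proof}
If $\pp[\theta]\preceq(r,2)$, the final descent separates the two blocks. So $a/\theta\ge2$, and $J_1$ contains $p_k/\theta>2$, which forces $J_1=\{r\}$. Hence $p_i=\theta r\le ar/2$ for all $i\le k$. For the converse, take $\theta=p_1/r$.
\end{proof}

Thus $L_2(L_1)$ embeds coarsely into $L_r$ exactly when $r\ge4$. If $p>2$ and $q\ne p$, then $L_q(L_p)$ embeds coarsely into no $L_r$ with $r<\infty$.

\begin{corollary}\label{cor:ratio}
Let $2<p,q,r,s<\infty$ with $p\ne q$. Then $L_q(L_p)$ embeds coarsely into $L_s(L_r)$ if and only if one of the following holds:
\begin{itemize}
\item $p<q\le s$ and $q/p=s/r$, or
\item $q<p\le r$ and $p/q\le r/s$.
\end{itemize}
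\end{corollary}

\begin{proof}
The condition $(q/\theta,p/\theta,2)\preceq(s,r,2)$ means that $(q/\theta,p/\theta)=(s,r)$ if $p<q$, and that $s\le q/\theta<p/\theta\le r$ if $q<p$. We eliminate $\theta\in(0,1]$.
\end{proof}

The number of exponents is an obstruction as well.

\begin{corollary}\label{cor:depth}
If $p_1>p_2>\dots>p_n>2$, then $L_\pp$ does not embed coarsely into $L_\qq$ for any list $\qq$ of length less than $n$.
\end{corollary}

\begin{proof}
The list $\pp[\theta]$ is strictly decreasing, so it needs $n+1$ blocks.
\end{proof}

Our last result is the rigidity statement announced in Section~\ref{sec:intro}.

\begin{theorem}\label{thm:rigid}
Suppose that $L_\pp$ and $L_\qq$ embed coarsely into each other, and that the head of $\pp$ is not empty.
\begin{enumerate}[label=(\alph*)]
\item Each of the two spaces is linearly isometric to a subspace of the other.
\item If $\pp=(q,p)$ and $\qq=(s,r)$, then $q=s$, and either $p=r$ or $\{p,r\}=\{2,q\}$. In particular, the two spaces are isomorphic.
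\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ and $l$ be the lengths of the heads of $\pp$ and $\qq$, and let $\pp[\theta]\preceq(\qq,2)$. The list $(q_{l+1},\dots,q_m,2)$ is non-decreasing, hence so is the concatenation of the blocks after the $l$th. Since $\pp[\theta]$ ends with a strict descent, $l\ge1$ and the numbers $p_i/\theta$, $i\le k$, lie in $J_1\cup\dots\cup J_l$. As $J_l=\{q_l\}$, this gives
\begin{equation}\label{eq:heads}
\min_{j\le l}q_j\le\frac{p_i}\theta\le\max_{j\le l}q_j,\quad i\le k.
\end{equation}
Exchanging the two lists shows that $\max_{j\le l}q_j\le\max_{i\le k}p_i$. So $\theta=1$, and (a) follows from \eqref{eq:normal}, Proposition~\ref{prop:suff} and symmetry.

For (b), a list $(t,t)$ with nonempty head has $t>2$, and $L_t(L_t)$ and $L_t(L_2)$ embed isometrically into each other. Replacing any such list by $(t,2)$, we may assume that $p\ne q$ and $r\ne s$, and we must show that $\pp=\qq$. By \eqref{eq:heads} and its symmetric counterpart, the two heads have the same minimum and the same maximum, hence the same entries. If they have length one, then $q=s$. Moreover, $p$ and $r$ are the smallest entries of $(\pp,2)$ and $(\qq,2)$, so $p=r$ by (a) and Theorem~\ref{thm:linear}. If the heads have length two, then $p,r>2$ and $\{q,p\}=\{s,r\}$. Corollary~\ref{cor:ratio} rules out $(q,p)=(r,s)$, so $\pp=\qq$. Finally, $q>1$ in the exceptional case, and the last assertion follows from Theorem~\ref{thm:AB}.
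\end{proof}

The outer $L_q$-norm in Theorem~\ref{thm:lattice} comes from averaging. It costs nothing for mixed-norm targets, and we do not know whether it is needed for other lattices.

\begin{question}
Suppose that $\ell_\pp$ embeds coarsely into a Banach lattice $\BB$. Is $L_{\pp[\theta]}$ finitely representable in $\BB$ itself for some $\theta\in(0,1]$?
\end{question}

\end{document}
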